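# Nonlinear completeness: gluing a variety from its curves and surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a scheme of finite type over a field $k$ with at least $\aleph_m$ elements. We prove that $X$ is the colimit of its closed subschemes of dimension at most $m$, when tested against a large class of $(m-1)$-stacks. In particular, morphisms to separated algebraic spaces of finite type can be glued from curves if $|k|\ge\aleph_1$. Vector bundles, and morphisms to finite type algebraic stacks with affine diagonal, can be glued from surfaces if $|k|\ge\aleph_2$. The bounds on the dimension and on $|k|$ are sharp for every affine $X$ of larger dimension. Over $\mathbb C$, the statement about vector bundles is equivalent to the failure of the continuum hypothesis.

## Introduction

**1.** Fix a field $k$ and write $|k|=\aleph_d$, with $d=0$ when $k$ is finite. Let $P=k[x_1,\dots,x_n]$, with field of fractions $K$. Thorup [T] proved that
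$$P\longrightarrow \varprojlim_{g\ne0}P/gP$$
is bijective when $n\ge2$ and $d\ge1$. This had been conjectured by Jensen [J], and the proof builds on a local result of Gruson [G].

The cokernel of this map and the higher derived limits are the modules $\operatorname{Ext}^i_P(K,P)$, $i\ge 1$. A conjecture of Gruson, recorded in [T], predicts that they are concentrated in degree $\min\{d+1,n\}$. That number is Osofsky's value for the projective dimension of $K$ [O]. Nakamura [N] showed that the Ext modules do not all vanish, which gives the conjecture for $d\le1$ and for $n\le 2$.

**2.** In geometric terms, Thorup's theorem identifies a function on affine space with a compatible family of functions on all hypersurfaces. It is thus related to Palais's theorem on separately polynomial functions [P]. One may ask for the same statement with functions replaced by morphisms, bundles or complexes.

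Let $X$ be a scheme of finite type over $k$, and let $F$ be a contravariant functor on schemes. Put
$$F(\operatorname{sk}_rX):=\varprojlim_Z F(Z),$$
where $Z$ runs through all closed subschemes of $X$, reduced or not, of dimension at most $r$. For groupoids, spaces and categories, limits are always homotopy limits. For example, a vector bundle on the *skeleton* $\operatorname{sk}_rX$ is a family of bundles $E_Z$ with transitive isomorphisms $E_{Z'}|_Z\simeq E_Z$ for $Z\subseteq Z'$. (The word is borrowed from the analogous problem for $\ell$-adic sheaves; see [EK].)

**Question.** *When is $F(X)\to F(\operatorname{sk}_rX)$ an equivalence?*

For the standard moduli problems we obtain the following answer.

**Theorem 3.** *Let $X$ be any scheme of finite type over $k$.*

1. *If $|k|\ge\aleph_1$ and $Y$ is a separated algebraic space of finite type over $k$, then $Y(X)\to Y(\operatorname{sk}_1X)$ is bijective.*
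2. *If $|k|\ge\aleph_2$ and $Y$ is an algebraic stack of finite type over $k$ with affine diagonal, then $Y(X)\to Y(\operatorname{sk}_2X)$ is an equivalence.*
3. *If $|k|\ge\aleph_m$ and $0\le b-a\le m-2$, then restriction is an equivalence between the $\infty$-categories of perfect complexes of Tor-amplitude in $[a,b]$ on $X$ and on $\operatorname{sk}_mX$.*

Part (2) covers torsors under affine algebraic groups, Azumaya algebras, and families of stable curves. The case $m=2$ of part (3) concerns vector bundles, and there the hypothesis on $k$ is necessary.

**Corollary 4.** *Every vector bundle on $\operatorname{sk}_2\mathbb A^3_{\mathbb C}$ is trivial if and only if the continuum hypothesis fails.*

**5.** The three parts of Theorem 3 are cases of one theorem. A map of spaces is *$q$-truncated* if its homotopy fibres are $q$-truncated. For $q=-1$ this means that the fibres are empty or contractible, and the map is then called an *embedding*. A limit of $q$-truncated maps is $q$-truncated. We write $D^{\ge j}$ for the class of complexes without cohomology in degrees below $j$.

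Let $k_0\subseteq k$ be a countable subfield and let $m\ge1$. We say that a functor $F$ from commutative $k_0$-algebras to spaces has **level $m$** if it satisfies the following conditions.

**(a)** $F$ is an fppf sheaf and commutes with filtered colimits.

**(b)** If $R$ is of finite type over $k$, $f\in R$, and $\widehat R$ is the $f$-adic completion, then the maps
$$F(\widehat R)\to\varprojlim_N F(R/f^NR)\qquad\text{and}\qquad F(R)\to F(\widehat R)\times_{F(\widehat R_f)}F(R_f)$$
are equivalences.

**(c)** Let $A$ be a $k_0$-algebra, let $(B_\alpha)$ be a diagram of $A$-algebras indexed by a preordered set, and let $0\le j\le m$. If the fibre of $A\to R\varprojlim B_\alpha$ lies in $D^{\ge j}$, then $F(A)\to\varprojlim F(B_\alpha)$ is $(m-j-1)$-truncated.

Condition (c) plays the role of an affine diagonal. Applied to the empty diagram, it says that the values of $F$ are $(m-1)$-truncated. Level $m$ implies level $m+1$. We extend $F$ to schemes by Zariski descent. Examples are given in Lemma 17.

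**Theorem 6.** *Let $F$ have level $m$, and let $X$ be of finite type over $k$. If $r\ge m$ and $|k|\ge\aleph_m$, then $F(X)\to F(\operatorname{sk}_rX)$ is an equivalence.*

Neither inequality can be weakened.

**Theorem 7.** *Let $X$ be affine of finite type over $k$ with $\dim X>r\ge0$, and put $e=\min\{r,d\}$.*

1. *For the Eilenberg–MacLane stack $F=K(\mathbb G_a,e)$, which has level $e+1$, the map $F(X)\to F(\operatorname{sk}_rX)$ is not surjective on components.*
2. *If $e\ge1$, some perfect complex of Tor-amplitude in $[1-e,0]$ on $\operatorname{sk}_rX$ does not come from $X$. For $e=1$ it can be taken to be a vector bundle of rank $2$.*

**8.** The key step is Lemma 15. A family on the skeleton is first defined, in part, over a subfield $k'$ of cardinality $\aleph_{m-1}$. If $t$ is transcendental over $k'$, the hypersurface $x_i=t$ is flat over the $k'$-form of $X$. The member of the family on this single hypersurface can therefore be descended. Doing so for every coordinate algebraizes the family away from the closed points. A depth argument and formal gluing finish the proof.

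The descent data come from a linear vanishing result, Lemma 11. Together with [N] and [O], it also yields Gruson's formula for the polynomial ring (Lemma 12). The passage from linear to nonlinear objects is not formal; for instance, the statement for coherent sheaves is false (Note 19).

Hyperplanes generic over a countable subfield were used by Javanpeykar and Kucharczyk [JK] to test algebraicity of holomorphic maps. An induction related to that of Lemma 11, with a parameter transcendental over a field of definition, occurs in the Ext computations of Zhang and Dai [ZD, §10]. Condition (b) in the examples rests on theorems of Bhatt [B] and of Hall and Rydh [HR].

## Lemmas

**9.** Let $P$ be a domain with field of fractions $K$, and preorder $S=P\setminus\{0\}$ by divisibility. For a $P$-module $M$ and a $P$-algebra $A$ put
$$\Phi_P(M)=\operatorname{fib}\bigl(M\to R\varprojlim_{g\in S}M/gM\bigr),\qquad F_P(A)=\varprojlim_{g\in S}F(A/gA).$$
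A point of $F_P(A)$ is *algebraic* if it comes from $F(A)$. Equalities between points of a space are understood up to homotopy. If $F$ has level $m$ and $0\le j\le m$, then (c) gives
$$\Phi_P(A)\in D^{\ge j}\ \Longrightarrow\ F(A)\to F_P(A)\text{ is }(m-j-1)\text{-truncated}.\tag{9.1}$$

Now let $R$ be an algebra of finite type and of dimension $n$ over a field. Call an ideal $I$ *small* if $\dim R/I<n$. Let $P\subseteq R$ be a Noether normalization and let $f\in S$. An ideal of $R_f$ is small exactly when it meets $S$. So for every $R_f$-algebra $A$,
$$F_P(A)=\varprojlim_{I\subseteq R_f\text{ small}}F(A/IA),\tag{9.2}$$
and similarly for $\Phi_P(A)$. For such $A$ we may therefore replace $P$ by any Noether normalization of $R_f$.

If $R_f$ is flat over $P_f$, then it is Cohen–Macaulay and all its maximal ideals have height $n$. In that case it is projective over each of its Noether normalizations.

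**Lemma 10.** *Let $M$ be a module over a domain $P$.*

1. *If the torsion submodule of $M$ is killed by some $a\in S$, then $\Phi_P(M)\simeq R\operatorname{Hom}_P(K,M)$. This applies to every noetherian $P$-algebra.*
2. *Let $Q\subseteq P$ be a subring with field of fractions $L$. If $R\operatorname{Hom}_Q(L,M)\in D^{\ge j}$, then $R\operatorname{Hom}_P(K,M)\in D^{\ge j}$.*

*Proof.* (1) We have $\Phi_P(M)=R\varprojlim gM$ and $R\operatorname{Hom}_P(K,M)=R\varprojlim\operatorname{Hom}_P(g^{-1}P,M)$. Evaluation at $1$ maps $\operatorname{Hom}_P(g^{-1}P,M)\simeq M$ onto $gM$, and its kernel is the $g$-torsion of $M$. On the kernels, the transition map from $ag$ to $g$ is multiplication by $a$, hence zero. Since $g\mapsto ag$ is cofinal, the derived limit of the kernels vanishes. In a noetherian $P$-algebra the torsion is a finitely generated ideal.

(2) Put $P_1=L\otimes_QP$. By adjunction,
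$$R\operatorname{Hom}_P(K,M)\simeq R\operatorname{Hom}_{P_1}\bigl(K,R\operatorname{Hom}_P(P_1,M)\bigr),$$
and $R\operatorname{Hom}_P(P_1,M)\simeq R\operatorname{Hom}_Q(L,M)$. ∎

In the next lemma $k$ is an arbitrary field.

**Lemma 11.** *Let $q\ge0$. Then $R\operatorname{Hom}_P(K,M)\in D^{\ge q+1}$ in each of the following cases.*

1. *$P=k[x,y_1,\dots,y_q]$, and $M$ is a free module over $B[y_1,\dots,y_q]$. Here $B$ is a localization of $k[x]$ in which $x-t$ is a non-unit for at least $\aleph_q$ elements $t\in k$.*
2. *$|k|\ge\aleph_q$, $P$ is a polynomial ring over $k$, and the $P$-module $M$ is projective over the $k$-subalgebra generated by $q+1$ of the variables.*

*Proof.* For each $q$, case (2) follows from case (1) with $B=k[x]$ and from Lemma 10(2). We prove (1) by induction on $q$. For $q=0$ it holds because $\bigcap_N(x-t)^NM=0$ for any non-unit $x-t$.

Let $q\ge1$. Let $k'$ run through the subfields of $k$ of cardinality $\aleph_{q-1}$, and write $P'=k'[x,y]$, $S'=P'\setminus\{0\}$, $K'=k'(x,y)$. Then $K$ is the directed union of the rings $K'\otimes_{P'}P$, so
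$$R\operatorname{Hom}_P(K,M)=R\varprojlim_{k'}R\operatorname{Hom}_{P'}(K',M).$$
The module $M$ is free over $k'[y]$. By case (2) for $q-1$, every term on the right lies in $D^{\ge q}$. Hence so does the left side, and
$$\operatorname{Ext}^q_P(K,M)=\varprojlim_{k'}\operatorname{Ext}^q_{P'}(K',M).\tag{11.1}$$

Let $\xi\in\operatorname{Ext}^q_P(K,M)$. In the standard complex for $R\varprojlim\operatorname{Hom}_P(g^{-1}P,M)$, it is represented by a function $z$ from chains $g_0|\cdots|g_q$ in $S$ to $M$. Its component at $k'$ in (11.1) is represented by the restriction of $z$ to chains in $S'$.

Fix a basis of $M$. Put $B'=B\cap k'(x)$, and let $M'$ be the $B'[y]$-span of the basis. Call $k'$ *closed* if $z$ maps all chains in $S'$ into $M'$. Each value of $z$ involves finitely many elements of $k$, and there are $\aleph_{q-1}$ chains in $S'$. Adjoining these elements and iterating $\omega$ times shows that every $k'$ lies in a closed one. So it suffices to show that the component of $\xi$ at a closed $k'$ is zero. That component is the image of a class $\xi'\in\operatorname{Ext}^q_{P'}(K',M')$.

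Only $\aleph_{q-1}$ elements of $k$ are algebraic over $k'$. Choose $t$ transcendental over $k'$ with $x-t$ a non-unit in $B$. Evaluation at $t$ embeds $B'$ in $k=B/(x-t)B$. Hence the $P'$-linear map
$$M'\to\overline M:=M/(x-t)M$$
is injective. Its cokernel is a sum of copies of $(k/B')\otimes_{k'}k'[y]$, and so is free over $k'[y]$. By case (2) for $q-1$, the map
$$\operatorname{Ext}^q_{P'}(K',M')\to\operatorname{Ext}^q_{P'}(K',\overline M)$$
is injective. The image of $\xi'$ is the restriction of the image of $\xi$ in $\operatorname{Ext}^q_P(K,\overline M)$. This last module vanishes, because $x-t$ acts on it both invertibly and as zero. Thus $\xi'=0$. ∎

**Lemma 12.** *Let $P=k[x_1,\dots,x_n]$ with $n\ge1$.*

1. *If $q<n$, $|k|\ge\aleph_q$, and $M$ is a finitely generated $P$-module, then $\Phi_P(M)\in D^{\ge q+1}$.*
2. *$\operatorname{Ext}^i_P(K,P)\ne0$ if and only if $i=\min\{d+1,n\}$.*

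*Proof.* The module $M$ has a free submodule whose quotient is killed by an element of $S$, and $R\operatorname{Hom}_P(K,-)$ vanishes on that quotient. So (1) follows from Lemmas 10(1) and 11(2).

In (2), the vanishing below the stated degree follows from (1), and is trivial for finite $k$. The vanishing above it holds because $\operatorname{pd}_PK\le\min\{d+1,n\}$ by [O]. Finally, $R\operatorname{Hom}_P(K,P)\ne0$, since $P$ has full cosupport by [N]. ∎

**13.** In Lemmas 14–16, $F$ has level $m$, $|k|\ge\aleph_m$, and $n>m$. We let $P=k[x_1,\dots,x_n]$, and $R$ is a non-zero $P$-algebra that is finite projective as a module.

A *form* of $R$ consists of a field $k_0\subseteq k'\subseteq k$ of cardinality $\aleph_{m-1}$ and a finite projective algebra $R'$ over $P'=k'[x_1,\dots,x_n]$ with $R=R'\otimes_{k'}k$. Put $S'=P'\setminus\{0\}$. A form gives maps
$$F_{P'}(R')\longrightarrow F_{P'}(R)\longleftarrow F_P(R).$$
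We call $s'\in F_{P'}(R')$ a *model* of $s\in F_P(R)$ if the two points have the same image in the middle.

**Lemma 14.** *Every $s\in F_P(R)$ has a model over some form of $R$.*

*Proof.* Replace $F$ on finitely presented algebras by an equivalent strict functor to Kan complexes, and extend it by filtered colimits. By (a) the result is equivalent to $F$. So we may assume that $F$ is strict and commutes strictly with filtered colimits.

By the Bousfield–Kan formula for a homotopy limit, $s$ is a family of $p$-simplices $s(c)$ of $F(R/g_0R)$, one for each chain $c=(g_0|\cdots|g_p)$ in $S$. For each $c$, finitely many equations relate $s(c)$ to the simplices attached to the faces and degeneracies of $c$.

Define $R$, as a finite projective algebra, over a countable field $k_1\supseteq k_0$. Write $R_l$ for its base change to an intermediate field $l$. For each $c$ choose a finitely generated extension $l$ of $k_1$ in $k$ containing the coefficients of $c$, and a lift of $s(c)$ to $F(R_l/g_0R_l)$. Having made these choices, pick a finitely generated extension $l(c)$ over which the lifts for $c$, its faces and its degeneracies are all defined and satisfy the equations belonging to $c$.

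Iterating $\omega$ times, we find a field $k'\supseteq k_1$ of cardinality $\aleph_{m-1}$ that contains $l(c)$ for every chain $c$ in $S'$. The images of the lifts over $k'$ form the required point $s'$. ∎

**Lemma 15.** *Let $s'\in F_{P'}(R')$ be a model of a point $s\in F_P(R)$. Then the image of $s'$ in $F_{P'}(R'_f)$ is algebraic for some $f\in S'$.*

*Proof.* Let $J$ run through the non-empty subsets of $\{1,\dots,n\}$. For a $P'$-module $M$, let $M_J$ be obtained by inverting all non-zero elements of $k'[x_j]$ for all $j\in J$. Let $T_J$ be the fibre of
$$F(R'_J)\to F_{P'}(R'_J)$$
over the image of $s'$.

*Step 1: $T_{\{i\}}$ is contractible.* Choose $t\in k$ transcendental over $k'$, and regard $k$ as an extension of $E=k'(x_i)$ by $x_i\mapsto t$. Then
$$H:=R/(x_i-t)R=R'_{\{i\}}\otimes_Ek.$$
The family $s$ has a member in $F(H)$. This member and $s'$ have the same image in $F_{P'}(H)$. Indeed, view $s$ by (9.2) as a family indexed by all small ideals of $R$. Then both images are its restriction to the ideals $(g,x_i-t)R$ with $g\in S'$.

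For any $E$-algebra $A$, the functor $F$ satisfies descent along $A\to A\otimes_Ek$. To see this, write $k$ as the union of its finitely generated $E$-subalgebras, each of which gives an fppf cover. Then use that both $F$ and totalization of $(m-1)$-truncated spaces commute with filtered colimits. It follows that both $F$ and $F_{P'}$ satisfy descent along $R'_{\{i\}}\to H$.

The terms of the Čech nerve are
$$H^{(p)}=R'_{\{i\}}\otimes_Ek^{\otimes_E(p+1)}.$$
As a $P'$-module, $H^{(p)}$ is a direct summand of a free module over $E[x_j:j\ne i]$. It is thus torsion-free, and projective over $k'[x_j:j\ne i]$. Since $n-1\ge m$ and $|k'|=\aleph_{m-1}$, Lemmas 10(1) and 11(2) give $\Phi_{P'}(H^{(p)})\in D^{\ge m}$.

By (9.1), each map $F(H^{(p)})\to F_{P'}(H^{(p)})$ is an embedding. Its fibre over the image of $s'$ is non-empty for $p=0$, hence for all $p$, and so is contractible. The space $T_{\{i\}}$ is the totalization of these fibres.

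*Step 2: $T_J$ is $(|J|-3)$-truncated for $|J|\ge2$.* If $|J|\ge m+2$, use (9.1) with $j=0$. Otherwise put $q=m+1-|J|$, so that $0\le q\le m-1$ and $q\le n-|J|$. We may assume that $1,2\in J$. Choose $q$ variables $y_1,\dots,y_q$ with indices outside $J$.

Put $E=k'(x_1)$ and $B=E\otimes_{k'}k'(x_2)$. Then $B$ is a localization of $E[x_2]$, and $x_2-(x_1+c)$ is a non-unit in $B$ for every $c\in k'$. Moreover, $P'_J$ is free over $B[y]$. Lemma 11(1), over the field $E$, gives
$$R\operatorname{Hom}_{E[x_2,y]}\bigl(E(x_2,y),P'_J\bigr)\in D^{\ge q+1}.$$
This complex is unchanged if it is computed over $k'[x_1,x_2,y]$, of which $E[x_2,y]$ is a localization. Since $R'$ is finite projective over $P'$, Lemma 10 gives $\Phi_{P'}(R'_J)\in D^{\ge q+1}$. Now apply (9.1), noting that $m-(q+1)-1=|J|-3$.

*Step 3: construction of an algebraic point.* A point of $\varprojlim_JT_J$ is a compatible family of maps $\Delta^J\to T_J$, where $\Delta^J$ is the simplex with vertex set $J$. We construct one by induction on $|J|$. Step 1 provides the vertices. For $|J|\ge2$, the boundary of $\Delta^J$ is a sphere of dimension $|J|-2$, and every map from it to $T_J$ extends by Step 2.

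We obtain a point $\sigma^\circ\in\varprojlim_JF(R'_J)$ with the same image as $s'$ in $\varprojlim_JF_{P'}(R'_J)$.

For a non-zero polynomial $h$ in one variable over $k'$, put $h_J=\prod_{j\in J}h(x_j)$. Then $R'_J=\varinjlim_hR'[1/h_J]$. Finite limits commute with filtered colimits, so $\sigma^\circ$ comes from $\varprojlim_JF(R'[1/h_J])$ for some $h$.

Put $f=h(x_1)$ and $A=R'_f$. The elements $h(x_j)$ generate the unit ideal of $A$, so $F(A)=\varprojlim_JF(A[1/h_J])$. We get a point $\sigma\in F(A)$ such that $\sigma$ and $s'$ have the same image in $\varprojlim_JF_{P'}(A_J)$.

*Step 4: $\sigma$ and $s'$ have the same image in $F_{P'}(A)$.* It suffices to show that $F_{P'}(A)\to\varprojlim_JF_{P'}(A_J)$ is an embedding. This map is the limit over $g\in S'$ of the maps
$$F(A/gA)\to\varprojlim_JF\bigl((A/gA)_J\bigr).\tag{15.1}$$
For any $P'$-module $M$, the fibre of $M\to R\varprojlim_JM_J$ is the extended Čech complex $M\otimes_{P'}C$. Here $C$ is the tensor product over $k'$ of the $n$ complexes $k'[x_j]\to k'(x_j)$, placed in degrees $0$ and $1$.

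The complex $C$ consists of flat $P'$-modules and has cohomology only in degree $n$. Since $A$ is flat over $P'$, the complex $A\otimes C$ also has cohomology only in degree $n$, and $g$ is a non-zero-divisor on $A$. Therefore
$$(A/gA)\otimes C\in D^{\ge n-1}\subseteq D^{\ge m}.$$
By (c), the map (15.1) is an embedding. ∎

**Lemma 16.** *For any form of $R$, two points of $F_P(R)$ with the same image in $F_{P'}(R)$ are equal.*

*Proof.* By (9.2), the two points have the same image in
$$\varprojlim_{g\in S}\ \varprojlim_{g'\in S'}F\bigl(R/(g,g')R\bigr)=\varprojlim_{g\in S}F_{P'}(R/gR).$$
So it suffices to show that $F(R/gR)\to F_{P'}(R/gR)$ is an embedding for every non-constant $g\in P$.

Since $k'$ is infinite, a linear change of coordinates over $k'$ makes $g$ monic in $x_n$, up to a scalar. Then $R/gR$ is projective over $k[x_1,\dots,x_{n-1}]$, and hence over $k'[x_1,\dots,x_{n-1}]$. It is also a noetherian $P'$-algebra. Lemmas 10(1) and 11(2) give $\Phi_{P'}(R/gR)\in D^{\ge m}$, and (9.1) applies. ∎

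**Lemma 17.**

1. *A separated algebraic space locally of finite type over $k_0$ has level $1$.*
2. *An algebraic stack locally of finite type over $k_0$ with affine diagonal has level $2$.*
3. *The stack of perfect complexes of Tor-amplitude in $[a,b]$ has level $b-a+2$.*
4. *The stack $K(\mathbb G_a,q)$ has level $q+1$.*

*Proof.* Condition (a) is standard in all four cases; for perfect complexes see [TV]. In checking (c), we write $\Phi$ for the fibre of $A\to R\varprojlim B_\alpha$.

(1) and (2). For (b) we may replace the stack $Y$ by a quasi-compact open substack, because all the points and compatible systems involved factor through one. The first map in (b) is then an equivalence by [HR, Corollary 1.5].

For the second map we use [HR, Theorem 1.1]. It states that for a noetherian stack $Y$ with affine stabilizers and an excellent ring $A$, the groupoid $Y(A)$ is that of right exact tensor functors $\operatorname{Coh}(Y)\to\operatorname{Coh}(A)$. The four rings in (b) are excellent, since adic completions of excellent rings are excellent [KS]. By formal gluing of modules [S, Tag 05E5],
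$$\operatorname{Coh}(R)=\operatorname{Coh}(\widehat R)\times_{\operatorname{Coh}(\widehat R_f)}\operatorname{Coh}(R_f).$$
Exactness can be tested over the faithfully flat algebra $\widehat R\times R_f$. This gives (b).

Condition (c) is trivial for $j=0$. The map $A\to\varprojlim B_\alpha$ is injective for $j=1$ and bijective for $j=2$. In case (1), two $A$-points agree on a closed subscheme of $\operatorname{Spec}A$, which gives (c) for $j=1$. In case (2), the isomorphisms between two $A$-points form an affine $A$-scheme. So $Y(A)\to\varprojlim Y(B_\alpha)$ is faithful for $j=1$ and fully faithful for $j=2$.

(3) For perfect complexes without a bound on the amplitude, the two equivalences in (b) are proved in [B, §4 and Theorem 1.4]. Tor-amplitude can be tested modulo an ideal in the Jacobson radical, and on a faithfully flat cover. This gives (b).

Put $m=b-a+2$. Let $E,E'$ be perfect over $A$ with amplitude in $[a,b]$. Then $G=E^\vee\otimes^LE'$ has amplitude in $[2-m,m-2]$. The fibre of
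$$R\operatorname{Hom}_A(E,E')\to R\varprojlim R\operatorname{Hom}_{B_\alpha}(E\otimes^LB_\alpha,E'\otimes^LB_\alpha)\tag{17.1}$$
is $G\otimes^L\Phi$, which lies in $D^{\ge j-m+2}$. So the map on mapping spaces is $(m-j-2)$-truncated for $j<m$, and is an equivalence for $j=m$. The same then holds for the spaces of isomorphisms, which proves (c).

(4) Here $F(A)$ is the space associated with the complex $A[q]$. Condition (b) follows from $\widehat R=R\varprojlim R/f^NR$ and from the exact sequence
$$0\to R\to\widehat R\oplus R_f\to\widehat R_f\to0.\tag{17.2}$$
A non-empty fibre of the map in (c) has homotopy groups $\pi_i=H^{q-i}(\Phi)$. These vanish for $i>q-j$. ∎

## Proofs of the main results

**Lemma 18.** *Let $F$ have level $m$, and assume $|k|\ge\aleph_m$. Let $R$ be of finite type over $k$, of dimension $n>m$, with Noether normalization $P$. Then $F(R)\to F_P(R)$ is an equivalence.*

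*Proof.* Let $s\in F_P(R)$. We first show that its image in $F_P(R_f)$ is algebraic for some $f\in S$.

Suppose that $R$ is projective over $P$. Lemmas 14 and 15 give a form $R'$, an element $f\in S'$, and a point $\sigma\in F(R'_f)$ such that $\sigma$ and $s$ have the same image in $F_{P'}(R_f)$. By Section 9, $R'_f$ is projective over any of its Noether normalizations. Such a normalization and its base change to $k$ compute $F_{P'}(R_f)$ and $F_P(R_f)$. So Lemma 16 applies to $R_f$ with the form $R'_f$. It shows that $\sigma$ and $s$ have the same image in $F_P(R_f)$.

In general, choose $f_1\in S$ with $R_{f_1}$ free over $P_{f_1}$. By Section 9, the previous case applies to $R_{f_1}$ with a new Noether normalization. Thus $s$ becomes algebraic after inverting an element that generates a small ideal of $R_{f_1}$. That ideal contains some $f_2\in S$, and we take $f=f_1f_2$.

Let $\widehat R$ be the $f$-adic completion. For an $R$-algebra $A$, let $T(A)$ be the fibre of $F(A)\to F_P(A)$ over the image of $s$. Apply (b) to $R$ and to all the rings $R/gR$. This gives
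$$T(R)=T(\widehat R)\times_{T(\widehat R_f)}T(R_f).\tag{18.1}$$
We show that the three spaces on the right are contractible.

First, (b) gives
$$F_P(\widehat R)=\varprojlim_g\varprojlim_NF\bigl(R/(g,f^N)R\bigr)=\varprojlim_NF(R/f^NR)=F(\widehat R).$$
So $T(\widehat R)$ is contractible.

Next, $\Phi_P(R)$ and $\Phi_P(R_f)$ lie in $D^{\ge m+1}$ by Lemma 12(1), applied to a Noether normalization of each ring. By (9.1), the non-empty space $T(R_f)$ is contractible.

Finally, since $f\in S$,
$$R\operatorname{Hom}_P(K,\widehat R)=R\varprojlim_NR\operatorname{Hom}_P(K,R/f^NR)=0.$$
The four rings in (17.2) are noetherian, so Lemma 10(1) yields an exact triangle
$$\Phi_P(R)\to\Phi_P(R_f)\to\Phi_P(\widehat R_f).$$
Hence $\Phi_P(\widehat R_f)\in D^{\ge m}$. By (9.1), the non-empty space $T(\widehat R_f)$ is contractible.

By (18.1), $T(R)$ is contractible for every $s$. ∎

**Proof of Theorem 6.** Let first $X=\operatorname{Spec}R$, and use induction on $n=\dim R$. For $n\le r$ there is nothing to prove. For $n>r$ choose a Noether normalization $P$. Every closed subscheme of dimension at most $r$ lies in $\operatorname{Spec}R/gR$ for some $g\in S$, and $S$ is directed. Therefore
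$$F(\operatorname{sk}_rX)=\varprojlim_gF\bigl(\operatorname{sk}_r\operatorname{Spec}R/gR\bigr)=\varprojlim_gF(R/gR)=F(R),$$
by the induction hypothesis and Lemma 18.

For general $X$, consider the Zariski sheaves of truncated spaces
$$U\mapsto F(U)\qquad\text{and}\qquad U\mapsto\varprojlim_ZF(Z\cap U),$$
where $Z\subseteq X$ is closed of dimension at most $r$. Every closed subscheme of $U$ of dimension at most $r$ has the form $Z\cap U$; take its scheme-theoretic closure. So the second sheaf has the value $F(\operatorname{sk}_rU)$ on $U$. The map between the two sheaves is an equivalence on affine open sets, and hence on $X$. ∎

**Proof of Theorem 3.** In (1) and (2), $Y$ is of finite presentation, and so is defined over a finitely generated subfield $k_0$. Apply Lemma 17 and Theorem 6.

In (3), the same two results give essential surjectivity. Full faithfulness is local on $X$, so let $X=\operatorname{Spec}R$. By Theorem 6 for $K(\mathbb G_a,m-1)$, the fibre of $R\to R\varprojlim_{\dim R/I\le m}R/I$ lies in $D^{\ge m+1}$. Full faithfulness now follows from the computation of the fibre of (17.1). ∎

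**Proof of Theorem 7.** For a $k$-algebra $A$ of finite type put
$$\Psi(A)=\operatorname{fib}\Bigl(A\to R\varprojlim_{\dim A/I\le r}A/I\Bigr).$$
This is functorial in $A$, because the condition on $I$ is preserved under contraction of ideals.

Write $X=\operatorname{Spec}R$, and let $P=k[x_1,\dots,x_n]$ be a Noether normalization. The algebra $P_1=k[x_1,\dots,x_{r+1}]$ is a retract of $P$, so $\Psi(P_1)$ is a retract of $\Psi(P)$.

By Hochster's direct summand theorem for regular rings containing a field [H], $P$ is a direct summand of the $P$-module $R$. The ideals $IR$ with $\dim P/I\le r$ are cofinal among those defining $\Psi(R)$. Hence $\Psi(P)$ is a retract of $\Psi(R)$.

Now $\Psi(P_1)=\Phi_{P_1}(P_1)$ has non-zero cohomology in degree $e+1$, by Lemmas 10(1) and 12(2). Thus
$$H^{e+1}\Psi(R)\ne0.$$
For $F=K(\mathbb G_a,e)$, this group is the cokernel of $\pi_0F(X)\to\pi_0F(\operatorname{sk}_rX)$. This proves (1).

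For (2), let $e\ge1$. A non-zero element of $H^{e+1}\Psi(R)=\varprojlim^{(e)}R/I$ is a non-zero morphism $\xi\colon\mathcal O\to\mathcal O[e]$ of perfect complexes on $\operatorname{sk}_rX$. Let $E$ be its fibre. Each $Z$ is affine, so $\xi_Z=0$ and $E_Z\simeq\mathcal O_Z\oplus\mathcal O_Z[e-1]$.

Suppose that $E$ is the restriction of a perfect complex $E_0$ on $X$. Testing at closed points shows that $E_0$ has amplitude in $[1-e,0]$. By Theorem 6 for $\mathbb G_a$, we have $\Psi(R)\in D^{\ge2}$. Hence $E_0^\vee\otimes^L\Psi(R)\in D^{\ge2}$, and the projection $E\to\mathcal O$ comes from a morphism $E_0\to R$.

This morphism is surjective on $H^0$, since it is so modulo every maximal ideal. It therefore has a section. Then $E\to\mathcal O$ has a section, which forces $\xi=0$, a contradiction. ∎

**Proof of Corollary 4.** If $|\mathbb C|\ge\aleph_2$, every vector bundle on the skeleton comes from $\mathbb A^3_{\mathbb C}$ by Theorem 3(3). It is then trivial by the Quillen–Suslin theorem. If $|\mathbb C|=\aleph_1$, Theorem 7(2) with $r=2$ gives a non-trivial bundle of rank $2$. ∎

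**Note 19.** (1) Coherent sheaves cannot in general be glued from a skeleton, however large $k$ is. Let $k$ be uncountable and $r<n$. Choose points $p_1,p_2,\dots$ of $k^n$ whose coordinates are jointly algebraically independent over the prime field. A non-zero polynomial vanishes at only finitely many $p_i$, since its coefficients generate a field of finite transcendence degree. Hence the restrictions of $\bigoplus_ik(p_i)$ form a coherent sheaf on $\operatorname{sk}_r\mathbb A^n$. It does not come from a coherent sheaf on $\mathbb A^n$, because no closed subset has exactly the $p_i$ as its closed points.

(2) The conditions on the diagonal in Lemma 17(1) and (2) cannot simply be omitted. Let $Y$ be $\mathbb A^n$ with every $p_i$ doubled. It is locally of finite type over a countable field. Choosing the new copy of each $p_i$ defines a point of $Y(\operatorname{sk}_r\mathbb A^n)$. This point does not come from a morphism $\mathbb A^n\to Y$, since the image of such a morphism is quasi-compact and so contains only finitely many of the new points.

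(3) Thorup's theorem also covers the localization of $P$ at a maximal ideal. Step 1 of Lemma 15 uses hyperplanes that miss any point defined over $k'$, so our proof does not give the local analogue of Theorem 6.
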